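\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\aaa}{\mathbf{a}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\tilde X}
\newcommand{\Y}{\tilde Y}
\newcommand{\Z}{\tilde Z}

\title{Classical Versions of $q$-Gaussian Triplets:\\
Short Proofs of the Moment Formulas and of Bell's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Bryc's theorems on the conditional moments and the
covariances of classical versions of $q$-Gaussian triplets. The moment formulas
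come from normal ordering a product of two operators. Bell's inequality is then
deduced from the linear regression alone, for every $-1\le q<1$ and with no
restriction on the covariances.
\end{abstract}

\section{Introduction}

Fix $-1\le q<1$ and a real Hilbert space $\HH$. Let $\aaa_f$, $f\in\HH$, be
bounded operators on a complex Hilbert space, linear in $f$, and let $\Phi$ be a
unit vector such that
\begin{equation}\label{comm}
\aaa_f\aaa_g^*-q\,\aaa_g^*\aaa_f=\langle f,g\rangle,\qquad \aaa_f\Phi=0 .
\end{equation}
(Scalars stand for multiples of the identity.) Such operators are realized on
the $q$-Fock space \cite{BS91}, which for $q=-1$ is the fermionic Fock space.
The operators $\XX_f=\aaa_f+\aaa_f^*$ are called $q$-Gaussian random variables.

Frisch and Bourret \cite{FB70} asked when the ordered moments of these operators
are the moments of ordinary random variables. Such classical versions exist for
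Markov covariances \cite{BKS97}, while for $q=-1$ Bell's inequality
\cite{Bell64} is an obstruction. Bryc \cite[Theorem 2]{Bryc01} computed the
first two conditional moments of a classical version of $(\XX_f,\XX_g,\XX_h)$.
From the non-negativity of the conditional variance he obtained, for unit vectors
and $-1<q<1$, Bell's inequality
\begin{equation}\label{Bell}
|\langle f,g\rangle-\langle g,h\rangle|\le 1-\langle f,h\rangle ,
\end{equation}
provided that either $\langle f,h\rangle=0$, or $0<\langle f,h\rangle<1$ and
$\langle f,g\rangle\langle g,h\rangle\le\langle f,h\rangle$
\cite[Theorem 3]{Bryc01}. For Markov processes the moment formulas were later
generalized in \cite{BW05} and, by an operator method also built on a
$q$-commutation relation, in \cite{BMW07}. Szab{\l}owski \cite{Sz12} showed that
a natural candidate for a trivariate $q$-normal density can be negative.

Here both theorems of \cite{Bryc01} are proved directly from \eqref{comm}.
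For the moment formulas, a single identity replaces the non-commutative
conditional expectations, the sums over permutations, and the case analysis of
mixed moments. For Bell's inequality we keep Bryc's idea of evaluating a
conditional moment at chosen points of the support, but we use the mean in place
of the variance. The three variables have the same bounded range, and the
conditional mean cannot leave that range. At a corner of the support, this
statement is \eqref{Bell}. The extra hypothesis on the covariances is never
needed; we are not aware of an earlier proof without it.

\section{Preliminaries}

The facts in this section are standard, see \cite[Sects. 1 and 2]{BKS97}. We
include their proofs.

\subsection{Notation}

All polynomials are real. Put $[n]_q=(1-q^n)/(1-q)$ and
$[n]_q!=[1]_q\cdots[n]_q$, with $[0]_q!=1$. The $q$-Hermite polynomials are given
by $H_{-1}=0$, $H_0=1$ and
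\begin{equation}\label{rec}
H_{n+1}(x)=xH_n(x)-[n]_qH_{n-1}(x).
\end{equation}
They form a basis of the space of polynomials, so
$\partial H_n=[n]_qH_{n-1}$ defines a linear map $\partial$ on that space.
We write $\EE(\TT)=\langle\Phi|\TT\Phi\rangle$ for the vacuum state and $E$ for
the classical expectation.

\subsection{$q$-Gaussian random variables}

\begin{lemma}\label{lower}
If $\|f\|=1$, then $H_n(\XX_f)\Phi=(\aaa_f^*)^n\Phi$, and for every $k\in\HH$ and
every polynomial $P$,
\begin{equation}\label{ann}
\aaa_kP(\XX_f)\Phi=\langle k,f\rangle\,(\partial P)(\XX_f)\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_n=(\aaa_f^*)^n\Phi$ and $e_{-1}=0$. By \eqref{comm},
$\aaa_ke_{n+1}=\langle k,f\rangle e_n+q\aaa_f^*\aaa_ke_n$, so by induction
$\aaa_ke_n=\langle k,f\rangle[n]_qe_{n-1}$. Taking $k=f$ gives
$\XX_fe_n=e_{n+1}+[n]_qe_{n-1}$. Hence $e_n=H_n(\XX_f)\Phi$ by \eqref{rec}, and
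\eqref{ann} follows by linearity.
\end{proof}

For unit vectors $f,h$, repeated use of \eqref{ann} gives
\begin{equation}\label{orth}
\EE\big(H_n(\XX_f)H_m(\XX_h)\big)
=\langle\Phi|\aaa_f^nH_m(\XX_h)\Phi\rangle
=\delta_{nm}\langle f,h\rangle^n[n]_q!
\end{equation}
when $n\ge m$, and the case $n<m$ is symmetric.

Let $\nu$ be the spectral distribution of $\XX_f$ in the state $\EE$. It has
compact support, and $\int H_nH_m\,d\nu=\delta_{nm}[n]_q!$ by \eqref{orth}. Taking
$m=0$ determines all its moments, so $\nu$ is the same for all unit vectors $f$.
It is symmetric, because $H_n$ has the parity of $n$, and it has variance $1$.
Thus its support has extreme points $\pm M$ for some $M>0$. If $q=-1$, then
$\int(x^2-1)^2d\nu=[2]_q!=0$, so $\nu$ is uniform on $\{-1,1\}$.

\section{Conditional Moments of Classical Versions}

From now on $f,g,h$ are unit vectors, and
\[
\XX=\XX_f,\quad \YY=\XX_g,\quad \ZZ=\XX_h,\qquad
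u=\langle f,g\rangle,\quad v=\langle g,h\rangle,\quad r=\langle f,h\rangle .
\]

\begin{definition}\label{def}
Real random variables $(\X,\Y,\Z)$ are a \emph{classical version} of
$(\XX,\YY,\ZZ)$ if $E(\X^i\Y^j\Z^k)=\EE(\XX^i\YY^j\ZZ^k)$ for all integers
$i,j,k\ge0$.
\end{definition}

A compactly supported law is determined by its moments, so each of $\X,\Y,\Z$
has law $\nu$. When $f,h$ are linearly independent, that is, $|r|<1$, we put
$a=(u-rv)/(1-r^2)$ and $b=(v-ru)/(1-r^2)$. Equivalently,
\begin{equation}\label{ab}
u=a+rb,\qquad v=ra+b .
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{Bryc01}}]\label{moments}
If $|r|<1$, then every classical version satisfies
\begin{align}
E(\Y|\X,\Z)&=a\X+b\Z,\label{LR}\\
E(\Y^2|\X,\Z)&=A\X^2+B\X\Z+C\Z^2+D,\label{QV}
\end{align}
where, with $\kappa=(1-q)ab/(1-qr^2)$,
\[
A=a^2+\kappa r,\qquad
B=2ab-\kappa(1+r^2)=\frac{(1+q)(1-r^2)ab}{1-qr^2},\qquad
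C=b^2+\kappa r,
\]
and $D=1-A-Br-C$.
\end{theorem}

Given polynomials $P,Q$, write
\[
S(\TT)=\EE\big(P(\XX)\,\TT\,Q(\ZZ)\big),\qquad
L_{ij}=\EE\big((\partial^iP)(\XX)\,(\partial^jQ)(\ZZ)\big).
\]
We will not have to evaluate the numbers $L_{ij}$. It is enough to know how $S$
depends on them.

\begin{lemma}\label{normal}
For $k,l\in\HH$, with the abbreviations $k_f=\langle k,f\rangle$,
$k_h=\langle k,h\rangle$, and likewise for $l$,
\begin{align}
S(\XX_k)&=k_fL_{10}+k_hL_{01},\label{one}\\
S\big(\XX_k\XX_l-\langle k,l\rangle\big)
&=k_fl_fL_{20}+(k_fl_h+q\,l_fk_h)L_{11}+k_hl_hL_{02}.\label{two}
\end{align}
\end{lemma}

\begin{proof}
We have $S(\TT)=\langle P(\XX)\Phi\,|\,\TT\, Q(\ZZ)\Phi\rangle$. Also
$\XX_k=\aaa_k^*+\aaa_k$, and by \eqref{comm}
\[
\XX_k\XX_l-\langle k,l\rangle
=\aaa_k^*\aaa_l^*+\aaa_k^*\aaa_l+q\,\aaa_l^*\aaa_k+\aaa_k\aaa_l .
\]
Move the starred operators to the left side of the scalar product, and apply
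\eqref{ann} on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
The variables are bounded, so it suffices to test \eqref{LR} and \eqref{QV}
against the products $P(\X)Q(\Z)$. By Definition \ref{def}, we must show that
\[
S(\YY)=S(a\XX+b\ZZ),\qquad S(\YY^2)=S(A\XX^2+B\XX\ZZ+C\ZZ^2+D).
\]
The first identity follows from \eqref{one} and \eqref{ab}. For the second,
\eqref{two} gives
\begin{equation}\label{table}
\begin{array}{lcrcrcr}
S(\XX^2-1)&=&L_{20}&+&(1+q)r\,L_{11}&+&r^2L_{02},\\[2pt]
S(\XX\ZZ-r)&=&r\,L_{20}&+&(1+qr^2)\,L_{11}&+&r\,L_{02},\\[2pt]
S(\ZZ^2-1)&=&r^2L_{20}&+&(1+q)r\,L_{11}&+&L_{02},\\[2pt]
S(\YY^2-1)&=&u^2L_{20}&+&(1+q)uv\,L_{11}&+&v^2L_{02}.
\end{array}
\end{equation}
Form two combinations of the first three rows:
\begin{align*}
\UU&=a^2(\XX^2-1)+2ab(\XX\ZZ-r)+b^2(\ZZ^2-1),\\
\WW&=-r(\XX^2-1)+(1+r^2)(\XX\ZZ-r)-r(\ZZ^2-1).
\end{align*}
By \eqref{ab}, the coefficients of $L_{20}$ and $L_{02}$ in $S(\UU)$ are $u^2$
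and $v^2$, and $uv=r(a^2+b^2)+(1+r^2)ab$. In $S(\WW)$ the terms $L_{20}$ and
$L_{02}$ cancel. Collecting the coefficients of $L_{11}$, we get
\begin{align}
S(\UU)&=S(\YY^2-1)+(1-q)(1-r^2)ab\,L_{11},\notag\\
S(\WW)&=(1-r^2)(1-qr^2)\,L_{11}.\label{W}
\end{align}
Hence $S(\YY^2)=S(1+\UU-\kappa\WW)$, and
$1+\UU-\kappa\WW=A\XX^2+B\XX\ZZ+C\ZZ^2+D$.
\end{proof}

\section{Bell's Inequality}

The next theorem contains \cite[Theorem 3]{Bryc01}.

\begin{theorem}\label{qBell}
Let $-1\le q<1$. If $(\XX,\YY,\ZZ)$ has a classical version, then
\begin{equation}\label{Bell2}
|u-v|\le1-r\qquad\text{and}\qquad |u+v|\le1+r .
\end{equation}
\end{theorem}

Besides \eqref{LR}, the proof needs only the support of the pair $(\X,\Z)$.

\begin{lemma}\label{support}
If $|r|<1$ and $F,G$ are Borel sets with $\nu(F)\nu(G)>0$, then
$\Pr(\X\in F,\Z\in G)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{qBell}]
If $r=\pm1$, then $v=\pm u$ and \eqref{Bell2} is clear. Let $|r|<1$. Since
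$|\Y|\le M$, formula \eqref{LR} gives $|a\X+b\Z|\le M$ almost surely. By Lemma
\ref{support}, the points $(M,M)$ and $(M,-M)$ lie in the support of $(\X,\Z)$.
Therefore $|a\pm b|\le1$. Finally, $u\pm v=(1\pm r)(a\pm b)$ by \eqref{ab}.
\end{proof}

Lemma \ref{support} is known. For $|q|<1$, Rogers' $q$-Mehler formula
\cite[Theorem 1.10]{BKS97} expresses the density of $(\X,\Z)$ with respect to
$\nu\otimes\nu$ as a strictly positive infinite product, and \cite{Bryc01} relies
on this fact. To keep the paper self-contained, we derive the lemma from
\eqref{W} instead. The argument iterates $r\mapsto qr$, as is customary for
$q$-series; see \cite{Sz12} for kernel identities related to \eqref{W}.

\begin{proof}[Proof of Lemma \ref{support}]
If $q=-1$, then $\Pr(\X=\epsilon,\Z=\delta)=(1+\epsilon\delta r)/4>0$ for
$\epsilon,\delta=\pm1$.

Let $|q|<1$. For $\phi,\psi\in L^2(\nu)$, let $\phi_n,\psi_n$ be their
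coefficients in the orthonormal basis $H_n/\sqrt{[n]_q!}$, and define the bounded
bilinear forms
\[
m_\rho(\phi,\psi)=\sum_{n\ge0}\rho^n\phi_n\psi_n,\qquad |\rho|<1 .
\]
By \eqref{orth}, $m_\rho(P,Q)=\EE(P(\XX_f)Q(\XX_k))$ for any unit vector $k$ with
$\langle f,k\rangle=\rho$; such a vector exists in the span of $f,h$. In
particular, since polynomials are dense in $L^2(\nu)$, we have
$m_r(\phi,\psi)=E(\phi(\X)\psi(\Z))$.

Checking on $P=H_n$, $Q=H_m$ and using $q^n=1-(1-q)[n]_q$, we see that
\[
m_{q\rho}(P,Q)=m_\rho(P,Q)-(1-q)\rho\,m_\rho(\partial P,\partial Q).
\]
Identity \eqref{W} is a consequence of \eqref{two} alone, so we may apply it to
the pair $f,k$ to eliminate $m_\rho(\partial P,\partial Q)$. This gives constants
$c_{ij}$, depending only on $q$ and $\rho$, such that
\begin{equation}\label{shift}
m_{q\rho}(\phi,\psi)=\sum_{i+j\le2}c_{ij}\,m_\rho(x^i\phi,x^j\psi)
\end{equation}
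for polynomials $\phi,\psi$. Multiplication by $x$ is bounded on $L^2(\nu)$, so
\eqref{shift} extends to all $\phi,\psi\in L^2(\nu)$.

Call $\rho$ \emph{null} if $m_\rho(\phi,\psi)=0$ whenever $\phi$ vanishes off $F$
and $\psi$ vanishes off $G$. By \eqref{shift}, if $\rho$ is null, then so is
$q\rho$. If $\Pr(\X\in F,\Z\in G)=0$, then $r$ is null, and hence
\[
\nu(F)\nu(G)=m_0(1_F,1_G)=\lim_{n\to\infty}m_{q^nr}(1_F,1_G)=0 .\qedhere
\]
\end{proof}

\subsection{Examples}

The first example lies outside the range of \cite[Theorem 3]{Bryc01}.

\begin{example}
Take $r=-1/2$ and $v=-u$. The covariance matrix has determinant $3/4-u^2$, so it
is realized by unit vectors whenever $|u|\le\sqrt3/2$. For $3/4<u\le\sqrt3/2$ we
have $|u-v|>1-r$, and there is no classical version for any $-1\le q<1$.
\end{example}

For a given $q>-1$, conditions \eqref{Bell2} need not be sufficient
\cite[Example 2]{Bryc01}. However, no stronger condition is necessary for all
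$-1\le q<1$ at once, as the following well-known construction shows
(cf.\ \cite{SZ81}).

\begin{example}
On the fermionic Fock space, $\XX^2=\YY^2=\ZZ^2=1$, and $\EE(\XX\YY\ZZ)=0$ by
\eqref{one}. The ordered moments are therefore those of the weights
\[
p(x,y,z)=\tfrac18(1+uxy+vyz+rxz),\qquad x,y,z=\pm1 .
\]
These weights are non-negative exactly when \eqref{Bell2} holds. Thus a
correlation matrix admits a classical version for some $q\in[-1,1)$ if and only
if it satisfies \eqref{Bell2}.
\end{example}

\end{document}
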